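\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\let\phi\varphi
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Bt}{\underline{\mathcal B}_t(\bar\lambda,\bar\mu)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\tr}{tr}

\title[Gaudin model in complex rank]{Gaudin model in complex rank:\\ a short proof of the no-monodromy relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Rybnikov and Uvarov proved that, for all but finitely many complex $t$, the relations among the higher Gaudin Hamiltonians in Deligne's category $\mathcal D_t$ are generated by no-monodromy conditions on a pseudo-differential operator of order $t$. We give a short proof. After multiplication by one polynomial on the left and another on the right, the operator has polynomial coefficients, and a degree count shows that only finitely many of them are nonzero.

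The same formula removes the restriction that the original theorem places on the bipartitions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Deligne's category $\mathcal D_t$, see \cite{DM}, \cite{CW}, extends the category of rational representations of $GL_n$ to complex values $t$ of the rank. Its indecomposable objects $V_{(\lambda,\mu)}$ are indexed by bipartitions. A construction of Lie theory that can be expressed through tensor diagrams has a counterpart in $\mathcal D_t$; many examples are given in \cite{E}. This paper is about the counterpart of the Gaudin model.

\subsection{}
Let $z_1,\dots,z_m\in\C$ be distinct, and let $V(\bar\nu)$ be the tensor product of the irreducible $\gl_n$-modules with dominant integral highest weights $\nu^{(1)},\dots,\nu^{(m)}$. The higher Gaudin Hamiltonians \cite{FFR}, \cite{T} generate a commutative subalgebra of $\End V(\bar\nu)$, the Bethe algebra. They are the coefficients of a differential operator of order $n$. By a theorem of Rybnikov \cite{Ry}, see also \cite{MTV2}, their relations are generated by the conditions that this operator is Fuchsian, has prescribed exponents, and has no monodromy.

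Feigin, Rybnikov and Uvarov \cite{FRU} constructed the Bethe algebra $\Bt$ of a tensor product of objects $V_{(\lambda^{(a)},\mu^{(a)})}$ of $\mathcal D_t$. It is a quotient of a polynomial algebra $\A_\infty$ in infinitely many variables, which are the coefficients of a pseudo-differential operator $D$ of order $t$. Assuming that
\begin{equation}\label{cond}
\lambda^{(a)}=\emptyset\quad\text{or}\quad\mu^{(a)}=\emptyset\qquad\text{for each } a=1,\dots,m,
\end{equation}
they interpolated the no-monodromy conditions to an ideal $\underline J_t\subset\A_\infty$ and obtained the following result.

\begin{thm}[{\cite[Theorem 6.10]{FRU}}]\label{intro}
The kernel of $\A_\infty\to\Bt$ equals $\underline J_t$ for every $t$ outside a finite subset of $\C$.
\end{thm}

The central step in \cite{FRU} is that $\A_\infty/\underline J_t$ is finitely generated, and that $D$ becomes a differential operator when $t$ is a large integer. This is proved by an inductive elimination of variables, based on confluent Vandermonde determinants. To pass from integers to complex $t$, the quotient is then replaced by a localization of its torsion-free part, whose freeness is proved by means of monomial orders. The algebra $\Bt$ has since appeared in \cite{EMVZ} and \cite{Ri}, but we know of no other proof of Theorem \ref{intro}.

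\subsection{}
Our proof rests on one formula. Write $l_\lambda^{(a)}$, $l_\mu^{(a)}$ for the lengths of $\lambda^{(a)}$, $\mu^{(a)}$, and put
\begin{equation}\label{PQ}
P=\prod_{a=1}^m(u-z_a)^{l_\lambda^{(a)}},\qquad Q=\prod_{a=1}^m(u-z_a)^{l_\mu^{(a)}},\qquad L=\deg PQ .
\end{equation}
Modulo $\underline J_t$, the coefficient of $\partial^{t-i}$ in $PDQ$ has no finite poles and is $O(u^{L-i})$ at infinity. It is therefore a polynomial $h_i$, which is zero for $i>L$, and
\begin{equation}\label{key}
D=P^{-1}\bigl(h_0\partial^t+h_1\partial^{t-1}+\dots+h_L\partial^{t-L}\bigr)Q^{-1}.
\end{equation}
Both parts of the central step can be read off from \eqref{key}. We also do without generic freeness: it is enough to apply the Nullstellensatz once, to the kernel of the map onto the Bethe algebra.

The plan of deducing the theorem from the case of integer rank is that of \cite{FRU}, and Rybnikov's theorem is the starting point here as it is there. Our Lemmas \ref{faithful}, \ref{frobenius} and \ref{compare} follow the ideas of Lemma 2.1, Proposition 5.1 and statements 6.1--6.3 of \cite{FRU}. We prove them in full, so only definitions are taken from that paper. Clearing denominators on the left is a known device, which gives the regularized fundamental operator of \cite{MTV1}. What we add is the factor $Q$ on the right. It is needed because at a point with $\mu^{(a)}\neq\emptyset$ the coefficients of $D$ have, in general, poles of unbounded order.

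\subsection{}
It was left open in \cite{FRU} how to treat bipartitions that violate \eqref{cond}. The obstacle is a family of no-monodromy conditions with no evident interpolation in $n$, see \cite[Remark 6.5]{FRU}. Formula \eqref{key} shows that these conditions can be omitted. Hence Theorem \ref{intro} extends to all bipartitions (Theorem \ref{general}).

\subsection{}
Sections \ref{S2} and \ref{S3} recall Deligne's category and the Bethe algebras, and Section \ref{S4} recalls the no-monodromy conditions in integer rank. Section \ref{S5} contains the definition of $\underline J_t$ and the proof of Theorem \ref{intro}. Section \ref{S6}, on which that proof does not depend, deals with arbitrary bipartitions.

\section{Preliminaries on Deligne's category}\label{S2}

\subsection{}
We refer to \cite[Sections 3--5]{CW} for the facts in this subsection. Morphisms between two tensor words in $V$ and $V^*$ are linear combinations of walled Brauer diagrams. They are composed by stacking, and each closed loop contributes a factor $t$. Adjoining direct sums and images of idempotents gives $\mathcal D_t$. The object $V_{(\lambda,\mu)}$ is the image of an idempotent $e_{(\lambda,\mu)}$ on $V^{\otimes|\lambda|}\otimes(V^*)^{\otimes|\mu|}$. When $\lambda$ or $\mu$ is empty, this idempotent is a normalized Young symmetrizer and does not involve $t$.

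For a positive integer $n$, there is a full tensor functor $G_n$ from $\mathcal D_n$ to rational representations of $GL_n$ with $G_n(V)=\C^n$. For $n\geq l_\lambda+l_\mu$, the module $G_n(V_{(\lambda,\mu)})$ is irreducible of highest weight
\begin{equation}\label{nu}
\nu=(\lambda_1,\dots,\lambda_{l_\lambda},0,\dots,0,-\mu_{l_\mu},\dots,-\mu_1).
\end{equation}

\subsection{}
Given bipartitions $(\lambda^{(a)},\mu^{(a)})$, $a=1,\dots,m$, set
\[
W_a=V^{\otimes|\lambda^{(a)}|}\otimes(V^*)^{\otimes|\mu^{(a)}|},\qquad
\bar W=\bigotimes_a W_a,\qquad e=\bigotimes_a e_{(\lambda^{(a)},\mu^{(a)})}.
\]
Let $\bar V$ be the image of $e$, and let $N$ be the number of letters in $\bar W$. From now on $n$ is a positive integer with $n\geq L$, where $L\leq N$ is defined in \eqref{PQ}. Thus $G_n(\bar V)=V(\bar\nu)$, with the weights $\nu^{(a)}$ given by \eqref{nu}.

Let $R=\C[w]$. For an $R$-module $X$, we call $X|_t=X/(w-t)X$ its fibre at $t$. The diagrams $\bar W\to\bar W$ form a basis of an $R$-algebra $\mathrm{Br}$, in which a loop contributes the factor $w$. In this section and the next we assume \eqref{cond}, so that $e\in\mathrm{Br}$. The algebra $E=e\,\mathrm{Br}\,e$ is a free $R$-module of finite rank, and $E|_t=\End_{\mathcal D_t}(\bar V)$.

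\begin{lem}\label{faithful}
An element of $E$ whose image under $E\to E|_n\to\End V(\bar\nu)$ vanishes for all large $n$ is zero.
\end{lem}

\begin{proof}
Bending strands turns the diagrams $\bar W\to\bar W$ into the permutations of $V^{\otimes N}$, compatibly with $G_n$. For $n\geq N$ the permutations are linearly independent on $(\C^n)^{\otimes N}$, as one sees by applying them to a product of $N$ distinct basis vectors. So the coordinates of our element in the basis of diagrams vanish at all large integers, and hence identically.
\end{proof}

\section{The Bethe algebra in integer and in complex rank}\label{S3}

\subsection{}
Let $e_{ij}^{(a)}$ be the matrix unit $e_{ij}\in\gl_n$ acting in the $a$-th tensor factor. Put $\partial=d/du$, and let $\mathcal L$ be the matrix with entries $\sum_a e_{ij}^{(a)}/(u-z_a)$. Expand the column determinant:
\begin{equation}\label{cdet}
\cdet(\partial-\mathcal L)=\partial^n+\sum_{i=1}^nB_i(u)\partial^{n-i},\qquad
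B_i(u)=\sum_{a=1}^m\sum_{j=1}^i\frac{B_{ij}^{(a)}}{(u-z_a)^j}.
\end{equation}
The operators $B_{ij}^{(a)}$ are the higher Gaudin Hamiltonians. They commute with each other \cite{T}, \cite{CF}. Put $B_0=1$ and $T_k=\tr(\partial-\mathcal L)^k$, and write $\cdet(s+\partial-\mathcal L)=\sum_k\sigma_ks^{n-k}$. Then $\sigma_0=1$, and for $1\leq k\leq n$
\begin{equation}\label{newton}
k\sigma_k=\sum_{i=1}^k(-1)^{i-1}\sigma_{k-i}T_i,\qquad
\sigma_k=\sum_{i=0}^k\binom{n-i}{k-i}B_i(u)\partial^{k-i}.
\end{equation}
The first formula is the Newton identity of \cite{CF}. The second comes from substituting $\partial+s$ for $\partial$ in \eqref{cdet}.

\subsection{}
View the matrix $(e_{ij}^{(a)})$ as an operator on $G_n(V^*\otimes\bar W)$. It is given by diagrams: the sum of the cup-cap diagrams joining the extra factor $V^*$ to a letter $V$ of $W_a$, minus the sum of the flips of that factor with a letter $V^*$ of $W_a$. Taking the trace amounts to closing the extra strand. After multiplication by $e$ on both sides, this defines $T_k$, for every $k\geq1$, as a differential operator with coefficients in $E\otimes\C(u)$.

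Define $\sigma_k$ over $E$ by the first formula in \eqref{newton}, and let $\underline B_k(u)$ be its coefficient of $\partial^0$. By Lemma \ref{faithful}, $\underline B_i(u)$ has an expansion as in \eqref{cdet}, its coefficients $\underline B_{ij}^{(a)}\in E$ commute, and the second formula in \eqref{newton} holds with $w$ in place of $n$. In particular, the $\underline B_{ij}^{(a)}$ generate the same $R$-algebra as the coefficients of the $T_k$. The image of this algebra in $E|_t$ is the Bethe algebra $\Bt$. By the same lemma, $\underline B_{ij}^{(a)}$ is the only element of $E$ that acts as $B_{ij}^{(a)}$ for all large $n$, so these are the generators considered in \cite[Section 4]{FRU}.

Let $\A_\infty$ be the polynomial algebra in the variables $y_{ij}^{(a)}$, where $1\leq j\leq i$ and $1\leq a\leq m$. Let $\A_n$ be generated by the variables with $i\leq n$. Sending $y_{ij}^{(a)}$ to $B_{ij}^{(a)}$ or to $\underline B_{ij}^{(a)}$ gives homomorphisms
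\[
\phi_n:\A_n\to\End V(\bar\nu),\qquad \underline\phi:\A_\infty[w]\to E,\qquad
\underline\phi_t:\A_\infty\to\Bt\subset E|_t .
\]
The last one is the fibre of $\underline\phi$ at $t$, and $G_n\circ\underline\phi_n=\phi_n$ on $\A_n$.

\section{Fuchsian operators without monodromy}\label{S4}

\subsection{}
Put $b_0=1$ and
\[
b_i=\sum_{a=1}^m\sum_{j=1}^i\frac{y_{ij}^{(a)}}{(u-z_a)^j}\quad(i\geq1),\qquad D_n=\sum_{i=0}^nb_i\partial^{n-i}.
\]
When working at one point $z_a$, we omit the index $a$ and expand in $x=u-z_a$. The elements of $\Lambda=\{n+\nu_i-i\mid 1\leq i\leq n\}$ are called \emph{exponents}. Define $r_{\alpha\beta}\in\A_n$, for $\alpha,\beta\in\Z$, by
\[
x^nD_n(x^\alpha)=\sum_\beta r_{\alpha\beta}x^\beta .
\]
Then $r_{\alpha\beta}=0$ for $\beta<\alpha$, and $r_{\alpha\alpha}$ is a monic polynomial in $\alpha$ of degree $n$. For exponents $p\leq q$, let $\Gamma=\{p+1,\dots,q-1\}\setminus\Lambda$, and form the square matrix
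\begin{equation}\label{A}
A(p,q)=(r_{\alpha\beta}),\qquad\alpha\in\{p\}\cup\Gamma,\quad\beta\in\Gamma\cup\{q\}.
\end{equation}

Let $C$ be a quotient of $\A_n$. We say that $D_n$ has \emph{no monodromy} at $z_a$ over $C$ if, for every $p\in\Lambda$, it annihilates a series in $x^p+x^{p+1}C[[x]]$. The classical method of Frobenius gives the following criterion.

\begin{lem}\label{frobenius}
The operator $D_n$ has no monodromy at $z_a$ over $C$ if and only if $\det A(p,q)=0$ in $C$ for all exponents $p\leq q$.
\end{lem}

\begin{proof}
Each condition implies $r_{pp}=0$ for all $p\in\Lambda$, so we assume this. Then $r_{\gamma\gamma}=\prod_{p\in\Lambda}(\gamma-p)$ is a nonzero number for $\gamma\notin\Lambda$. By recursion on $\gamma$, each $p\in\Lambda$ determines a unique series $f_p=x^p+\sum_{\gamma>p,\,\gamma\notin\Lambda}\xi_\gamma x^\gamma$ such that $x^nD_n(f_p)$ contains only powers $x^q$ with $q\in\Lambda$.

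Add to the first row of $A(p,q)$ the rows $\gamma\in\Gamma$ multiplied by $\xi_\gamma$. Only the last entry of that row survives, and it is the coefficient of $x^q$ in $x^nD_n(f_p)$. The complementary minor is triangular with diagonal entries $r_{\gamma\gamma}$. Therefore
\begin{equation}\label{fp}
x^nD_n(f_p)=\sum_{q\in\Lambda,\ q>p}\kappa_{pq}\det A(p,q)\,x^q,\qquad\kappa_{pq}\in\C^\times .
\end{equation}
So the determinants vanish exactly when all $f_p$ are solutions. Finally, any system of solutions $x^p+\cdots$, $p\in\Lambda$, turns into the system $(f_p)$ by triangular elimination.
\end{proof}

\subsection{}
Let $b_i=\sum_ka_{ik}^{(\infty)}u^{-k}$ be the expansion at infinity. The point $\infty$ is a regular singularity when $a_{ik}^{(\infty)}=0$ for $k<i$. Let $J_n(\bar\nu)\subset\A_n$ be generated by the $a_{ik}^{(\infty)}$ with $k<i\leq n$ and by the determinants $\det A(p,q)$ at all points $z_a$. By Lemma \ref{frobenius}, it defines the scheme of Fuchsian operators with the given exponents and no monodromy.

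\begin{thm}[\cite{Ry}]\label{integer}
The kernel of $\phi_n:\A_n\to\End V(\bar\nu)$ is $J_n(\bar\nu)$.
\end{thm}

This is the Main Theorem of \cite{Ry} in the case of $\gl_n$, with opers written as scalar differential operators. It is quoted in the same form in \cite[Theorem 5.2]{FRU}.

\section{The no-monodromy conditions in complex rank}\label{S5}

Condition \eqref{cond} plays no role in this section until Theorem \ref{main}.

\subsection{}
Consider the pseudo-differential operator $D=\sum_{i\geq0}b_i\partial^{w-i}$ over $\A_\infty[w]$. Such series are multiplied by functions on the right according to the Leibniz rule $\partial^\kappa f=\sum_{s\geq0}\binom\kappa sf^{(s)}\partial^{\kappa-s}$. At the point $z_a$, put $l=l_\lambda+l_\mu$ and define $c_{ik}\in\A_\infty[w]$ by
\begin{equation}\label{c}
x^{l_\lambda}Dx^{l_\mu}=\sum_{i,k\geq0}c_{ik}\,x^{l+k-i}\partial^{w-i},
\end{equation}
with $c_{ik}=0$ for $k<0$. The exponents are replaced by two infinite sequences, $p_i^+=w+\lambda_i-i$ and $p_i^-=i-1-\mu_i$, $i\geq1$. Call a pair $(p,q)$ \emph{admissible} if it is
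\begin{equation}\label{adm}
(p_j^+,p_i^+)\ \text{ with } i\leq l_\lambda,\ j\geq i,\qquad\text{or}\qquad
(p_i^-,p_j^-)\ \text{ with } i\leq l_\mu,\ j\geq i.
\end{equation}
For such a pair, let $\Gamma$ consist of those of $p+1,\dots,q-1$ that do not occur in the corresponding sequence. Let $M(p,q)$ be the matrix, indexed as in \eqref{A}, with entries
\begin{equation}\label{M}
M_{\alpha\beta}=\sum_{i=0}^{l+\beta-\alpha}c_{i,\beta-\alpha}\,(q-w+l_\lambda)^{\underline{l+q-\alpha-i}},
\end{equation}
where $X^{\underline k}=X(X-1)\cdots(X-k+1)$. Let $J\subset\A_\infty[w]$ be the ideal generated by
\begin{equation}\label{gens}
a_{ik}^{(\infty)}\ \ (k<i),\qquad c_{ik}\ \ (i>l+k),\qquad\det M(p,q)\ \ \bigl((p,q)\text{ admissible}\bigr),
\end{equation}
the last two families being taken at every $z_a$. Let $\underline J_t\subset\A_\infty$ be the image of $J$ under $w\mapsto t$. Put $F=\A_\infty[w]/J$, so that $F|_t=\A_\infty/\underline J_t$.

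\begin{rem}
Under condition \eqref{cond}, this is the ideal $\underline J_t$ of \cite{FRU}, with the same generators. In the notation of \cite[Section 6]{FRU}, with $w$ in place of $n$, one has $c_{ik}=\tilde b_{i,-i+k}$ and $M_{\alpha\beta}=(q-w+l_\lambda)^{\underline{q-\beta}}\,\tilde r_{\beta-\alpha}(\alpha)$. Thus $M(p,p)=\tilde r_0(p)$, the matrices $M(p,q)$ with $p\neq q$ are the matrices $\bar M_{ij}$, and \eqref{gens} is the set $S_{[w]}$.
\end{rem}

\subsection{}
Let $\rho_n:\A_\infty[w]\to\A_n$ be the projection that sends $w$ to $n$ and kills the $y_{ij}^{(a)}$ with $i>n$. It takes $D$ to $D_n$. The next proposition is the heart of the proof.

\begin{prop}\label{clear}
Over $F$, we have
\begin{equation}\label{H}
PDQ=\sum_{i=0}^Lh_i\partial^{w-i},\qquad h_i\in F[u],\quad\deg h_i\leq L-i.
\end{equation}
Consequently, $F$ is a finitely generated $\C[w]$-algebra, and $F|_n=\A_n/\rho_n(J)$ for $n\geq L$.
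\end{prop}

\begin{proof}
The coefficient of $\partial^{w-i}$ in $PDQ$ is $h_i=P\sum_{k=0}^i\binom{w-k}{i-k}b_kQ^{(i-k)}$. By the first family in \eqref{gens}, $b_k=O(u^{-k})$ at infinity, so $h_i=O(u^{L-i})$. By the second family, the coefficients of \eqref{c} are regular at $z_a$. The operator $PDQ$ is obtained from \eqref{c} by multiplying on both sides by polynomials, so $h_i$ is regular at every $z_a$. Hence $h_i$ is a polynomial of degree at most $L-i$, which proves \eqref{H}.

Multiplying \eqref{H} by $P^{-1}$ on the left and by $Q^{-1}$ on the right gives
\[
b_i=P^{-1}\sum_{k=0}^{\min(i,L)}\binom{w-k}{i-k}h_k\,(Q^{-1})^{(i-k)}.
\]
So in $F$ each $y_{ij}^{(a)}$ is a $\C[w]$-linear combination of the finitely many coefficients of $h_0,\dots,h_L$. If $w=n\geq L$ and $i>n$, all the binomial coefficients vanish, so $y_{ij}^{(a)}=0$ in $F|_n$.
\end{proof}

\subsection{}
We now compare \eqref{gens} with the generators of $J_n(\bar\nu)$. By \eqref{nu}, the set $\Lambda$ consists of $l_\mu$ \emph{low} exponents, which are less than $l_\mu$, of all integers from $l_\mu$ to $n-l_\lambda-1$, and of $l_\lambda$ \emph{high} exponents, which exceed $n-l_\lambda$. For exponents $p\leq q$, consider the statements ``$p$ is low'' and ``$q$ is high''. Call the pair \emph{inner} if neither holds, \emph{outer} if exactly one holds, and \emph{mixed} if both hold. The outer pairs are the values at $w=n$ of the pairs \eqref{adm} with $j\leq n-l_\mu$ in the first family and $j\leq n-l_\lambda$ in the second. For these pairs the two definitions of $\Gamma$ agree.

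\begin{lem}\label{compare}
Fix $a$, and let $I_n\subset\A_n$ be the ideal generated by the $\rho_n(c_{ik})$ with $i>l+k$.
\begin{enumerate}
\item The determinants $\det A(p,q)$ of the inner pairs generate $I_n$.
\item For an outer pair, $\det A(p,q)$ is congruent modulo $I_n$ to a nonzero complex multiple of $\rho_n(\det M(p,q))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For an inner pair $\Gamma$ is empty and $\det A(p,q)=r_{pq}$. These elements are the coefficients of the negative powers of $x$ in the series $x^{l_\lambda}D_n(x^p)$, $p\geq l_\mu$. So they vanish in a quotient of $\A_n$ exactly when $x^{l_\lambda}D_nx^{l_\mu}$ sends $1,x,x^2,\dots$ to power series. A differential operator has this property if and only if its coefficients are power series, which by \eqref{c} means that $I_n$ vanishes in the quotient.

(2) Fix a row $\alpha$, and put $X=\alpha-l_\mu$, $Y=q-n+l_\lambda$. Formulas \eqref{c} and \eqref{M} give
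\[
r_{\alpha\beta}=\sum_{i=0}^n\rho_n(c_{i,\beta-\alpha})X^{\underline{n-i}},\qquad
\rho_n(M_{\alpha\beta})=\sum_{i=0}^{l+\beta-\alpha}\rho_n(c_{i,\beta-\alpha})Y^{\underline{n-i+Y-X}}.
\]
Since $\rho_n(c_{ik})=0$ for $i>n$, modulo $I_n$ both sums run over $i\leq\min(n,l+\beta-\alpha)$. If $X\geq Y$, the first sum is $X^{\underline{X-Y}}$ times the second. If $X\leq Y$, the second is $Y^{\underline{Y-X}}$ times the first. The factor does not depend on $\beta$, and it is nonzero provided $X$ and $Y$ are both nonnegative or both negative.

If $q$ is high and $p$ is not low, then $Y\geq0$ and $X\geq p-l_\mu\geq0$. If $p$ is low and $q$ is not high, then $Y<0$. In this case $\alpha$ is either $p$ or a non-exponent less than $n-l_\lambda$, so $X<0$ too. Thus modulo $I_n$ the two matrices differ by nonzero factors in the rows.
\end{proof}

\subsection{}
The passage from integers to complex $t$ is a spreading-out statement of a standard kind. We use the Nullstellensatz in the following form: a simple module over a finitely generated commutative algebra over a field is finite-dimensional.

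\begin{lem}\label{spread}
Let $R$ be $\C[w]$ or a localization $\C[w,d^{-1}]$, $d\neq0$. Let $\psi:F\to E$ be any homomorphism of $R$-algebras such that $F$ is commutative and finitely generated, and $E$ is a free module of finite rank. If $\psi|_t:F|_t\to E|_t$ is injective for infinitely many $t$, then it is injective for all but finitely many $t$.
\end{lem}

\begin{proof}
Let $I$ and $B$ be the kernel and the image of $\psi$. Since $R$ is a principal ideal domain, $B$ is free. So $F\cong I\oplus B$ as a module, and
\[
\ker(\psi|_t)\cong I|_t\oplus\ker(B|_t\to E|_t).
\]
The second summand is zero away from the roots of a nonzero maximal minor of the inclusion $B\subset E$. As $F$ is Noetherian, the ideal $I$ has finitely many generators $g_i$. If $I\otimes_R\C(w)=0$, then one nonzero polynomial in $w$ kills all $g_i$. Away from its roots $I|_t=0$, and we are done.

Otherwise, the finitely generated $F\otimes_R\C(w)$-module $I\otimes_R\C(w)$ has a simple quotient. By the Nullstellensatz we may identify it with $\C(w)^k$. The generators of $F$ act on it by finitely many matrices, and the $g_i$ map to finitely many vectors, not all zero. For all but finitely many $t$, these matrices and vectors and the elements of $R$ are regular at $t$, and one of the vectors is nonzero at $t$. Evaluation at $t$ is then a nonzero map $I|_t\to\C^k$. This contradicts the hypothesis.
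\end{proof}

We can now prove Theorem \ref{intro}.

\begin{thm}\label{main}
Assume \eqref{cond}. Then $\underline\phi_t:\A_\infty\to\Bt$ has kernel $\underline J_t$ for all but finitely many $t\in\C$.
\end{thm}

\begin{proof}
Let $g$ be one of the generators \eqref{gens}. For all large $n$ we have $g\in\A_n[w]$ and, by Lemma \ref{compare}, $\rho_n(g)\in J_n(\bar\nu)$. By Theorem \ref{integer}, $\underline\phi(g)$ acts on $V(\bar\nu)$ as $\phi_n(\rho_n(g))=0$. So $\underline\phi(g)=0$ by Lemma \ref{faithful}, and $\underline\phi$ induces a homomorphism $\psi:F\to E$. We must show that $\psi|_t$ is injective for all but finitely many $t$.

Under condition \eqref{cond} there are no mixed pairs, so Lemma \ref{compare} gives
\begin{equation}\label{incl}
J_n(\bar\nu)\subset\rho_n(J),\qquad n\geq L.
\end{equation}
By Proposition \ref{clear}, we obtain maps
\[
\A_n/J_n(\bar\nu)\longrightarrow F|_n\xrightarrow{\ \psi|_n\ }E|_n\xrightarrow{\ G_n\ }\End V(\bar\nu),
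\]
of which the first is surjective. Their composition is induced by $\phi_n$ and is injective by Theorem \ref{integer}. Hence $\psi|_n$ is injective for all large $n$. Since $F$ is finitely generated, Lemma \ref{spread} finishes the proof.
\end{proof}

\section{On arbitrary bipartitions}\label{S6}

\subsection{}
We drop condition \eqref{cond} and keep the definition \eqref{gens} of $J$. Mixed pairs now occur, and their determinants have no counterpart in \eqref{gens}. They turn out to be unnecessary.

\begin{lem}\label{mixed}
Inclusion \eqref{incl} holds for arbitrary bipartitions.
\end{lem}

\begin{proof}
Let $C=\A_n/\rho_n(J)=F|_n$. By Lemma \ref{frobenius}, it is enough to show that $D_n$ has no monodromy over $C$ at each $z_a$. By Lemma \ref{compare}, $\det A(p,q)=0$ in $C$ unless $(p,q)$ is mixed. In particular all $r_{pp}$, $p\in\Lambda$, vanish, so formula \eqref{fp} applies. It shows that $f_p$ is a solution if $p$ is not low, and that $P\cdot D_n(f_p)\in C[[x]]$ if $p$ is low.

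Let $p$ be low, and write $f_p/Q=g_-+g_+$ with $g_-\in x^{-1}C[x^{-1}]$ and $g_+\in C[[x]]$. By \eqref{H}, the differential operator $H=PD_nQ$ has polynomial coefficients, and it sends $x^\gamma$ to a Laurent polynomial of degree at most $\gamma+L-n\leq\gamma$. So $H$ preserves both $C[[x]]$ and $x^{-1}C[x^{-1}]$. Since $H(g_-+g_+)=P\cdot D_n(f_p)$ lies in $C[[x]]$, we get $H(g_-)=0$. Thus $D_n$ annihilates $Qg_-=f_p-Qg_+$. This series begins with $x^p$, because $Q$ is divisible by $x^{l_\mu}$ and $p<l_\mu$.
\end{proof}

\subsection{}
The formulas of Section \ref{S3} define $\Bt$ and $\underline\phi_t$ in $\mathcal D_t$ for any bipartitions.

\begin{thm}\label{general}
For arbitrary bipartitions, $\ker\underline\phi_t=\underline J_t$ for all but finitely many $t\in\C$.
\end{thm}

\begin{proof}
We first check that $e_{(\lambda,\mu)}$ depends rationally on $t$. Let $r=|\lambda|$, $s=|\mu|$. In the diagram algebra of $V^{\otimes r}\otimes(V^*)^{\otimes s}$ over $\C[w]$, the diagrams that are not permutations span an ideal $K$. The quotient is the group algebra of $S_r\times S_s$. By its definition \cite[Section 4.3]{CW}, $e_{(\lambda,\mu)}$ is a primitive idempotent congruent to $e_{(\lambda,\emptyset)}\otimes e_{(\emptyset,\mu)}$ modulo $K|_t$.

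For large $n$, the functor $G_n$ identifies the fibre of the diagram algebra at $n$ with the endomorphism algebra of a rational $GL_n$-module. This algebra is semisimple, so its ideal $K|_n$ has a unit. The linear equations for a unit of $K$ are thus solvable at infinitely many values of $w$, and so they have a solution $\varepsilon$ over $\C(w)$. Away from its poles, $\varepsilon$ is a central idempotent that splits the diagram algebra as $K|_t\times\C[S_r\times S_s]$. Hence $e_{(\lambda,\mu)}=(1-\varepsilon)(e_{(\lambda,\emptyset)}\otimes e_{(\emptyset,\mu)})$.

It follows that $e$ is defined over $R=\C[w,d^{-1}]$ for some nonzero polynomial $d$. Sections \ref{S2} and \ref{S3} apply with this $R$ whenever $d(t)\neq0$. The proof of Theorem \ref{main} now goes through, with $F[d^{-1}]$ in place of $F$ and with \eqref{incl} supplied by Lemma \ref{mixed}.
\end{proof}

\begin{example}
Let $m=1$, $z_1=0$ and $\lambda=\mu=(1)$. The first two families in \eqref{gens} say that
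\[
uDu=u^2\partial^w+c_{10}\,u\,\partial^{w-1}+c_{20}\,\partial^{w-2},\qquad c_{10}=y_{11}+w.
\]
Modulo these relations, the first row of $M(p,q)$ is zero for $p\neq q$. The pairs $(w,w)$ and $(-1,-1)$ give $c_{10}+c_{20}=0$ and $w(w+1)-wc_{10}+c_{20}=0$. Hence $F\cong\C[w,y_{11}]/\bigl((w+1)y_{11}\bigr)$. We get $F|_t=\C$ for $t\neq-1$, while $F|_{-1}$ is infinite-dimensional. So exceptional values of $t$ do occur in Theorem \ref{general}.
\end{example}

\begin{thebibliography}{EMVZ}

\bibitem[CF]{CF} A. Chervov, G. Falqui, \emph{Manin matrices and Talalaev's formula}, J. Phys. A \textbf{41} (2008), 194006.

\bibitem[CW]{CW} J. Comes, B. Wilson, \emph{Deligne's category $\underline{\mathrm{Rep}}(GL_\delta)$ and representations of general linear supergroups}, Represent. Theory \textbf{16} (2012), 568--609; arXiv:1108.0652.

\bibitem[DM]{DM} P. Deligne, J. Milne, \emph{Tannakian categories}, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

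\bibitem[E]{E} P. Etingof, \emph{Representation theory in complex rank, II}, Adv. Math. \textbf{300} (2016), 473--504; arXiv:1407.0373.

\bibitem[EMVZ]{EMVZ} P. Etingof, I. Motorin, A. Varchenko, I. Zhu, \emph{Knizhnik--Zamolodchikov equations in Deligne categories}, arXiv:2504.02266.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel, N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. \textbf{166} (1994), 27--62.

\bibitem[FRU]{FRU} B. Feigin, L. Rybnikov, F. Uvarov, \emph{Gaudin model and Deligne's category}, Lett. Math. Phys. \textbf{114} (2024); arXiv:2304.04501. Statement numbers refer to the arXiv text.

\bibitem[MTV1]{MTV1} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Bispectral and $(\gl_N,\gl_M)$ dualities}, arXiv:math/0510364.

\bibitem[MTV2]{MTV2} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940; arXiv:0711.4079.

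\bibitem[Ri]{Ri} A. Riesen, \emph{Interpolating Feigin--Frenkel duality at the critical level to matrices of complex size}, arXiv:2505.10439.

\bibitem[Ry]{Ry} L. Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture}, Int. Math. Res. Not. (2020); arXiv:1608.04625.

\bibitem[T]{T} D. Talalaev, \emph{The quantum Gaudin system}, Funct. Anal. Appl. \textbf{40} (2006), 73--77.

\end{thebibliography}

\end{document}
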